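\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Efficient recovery of the Brownian part of a Lévy process\\ from high-frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the Brownian path of a real Lévy process can be separated from its jumps, given $n$ equally spaced observations on $[0,1]$. For every Lévy process with a Brownian part we identify the optimal rate in uniform norm and, when the jumps dominate the discretization error, the optimal limit law. For stable-like jumps of index $\beta$ the rate is $(\log n/n)^{(2-\beta)/4}$, with an explicit constant. Previously only upper bounds of order $n^{-(2-\beta)/4+o(1)}$ were available. We construct an estimator that uses no knowledge of the Lévy triplet and is as accurate, to first order, as the best procedure that knows it. This holds whenever a lower index of the small jumps exceeds $\beta/(1+\beta)$, where $\beta$ is the Blumenthal--Getoor index. Below this threshold no estimator has this property for all processes. The proofs rest on a compound Poisson approximation and do not use the Lévy--Khintchine formula.
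\end{abstract}

\section{Introduction}

\subsection{Motivations}

A Lévy process is the sum of a Brownian motion and of an independent jump process. In applications the two terms describe different phenomena, ordinary fluctuations and shocks, and one would like to examine them separately. A continuous record of the trajectory determines both of them up to a linear function of time. A discrete record does not: when the jumps have infinite activity, each increment contains infinitely many of them, and most are hidden by the Brownian motion.

The separation problem can be posed at two levels.
\begin{itemize}
\item One may estimate the \emph{parameters} of the two terms, in the first place the Brownian variance.
\item One may reconstruct their \emph{trajectories}.
\end{itemize}
Much is known on the first question. We refer to \cite{AS04,ASJ08} for Fisher information, to \cite{Mancini,FLM} for threshold estimators and to \cite{JR,Liu} for minimax bounds. The closest work on the second is that of González Cázares and Ivanovs \cite{GCI}. They propose two procedures. One rearranges simulated Gaussian variables according to the ranks of the increments, and the other discards the increments above a threshold. Both recover the Brownian bridge with a uniform error of order $n^{-(2-r)/4}$ for any $r\in(\beta,2]$, where $\beta$ is the Blumenthal--Getoor index. To our knowledge it has remained open whether another method can do better, what the exact rate and the limit law are, and how much is lost by not knowing the Lévy measure. These are the questions answered here.

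Our starting point is the strategy used by Duval and Mariucci \cite{DM} to estimate Lévy densities. They cut the jumps at a level $\eps$, treat the large ones as a compound Poisson process, bound the effect of the small ones, and apply a density estimator directly to the increments. We use the same decomposition for a different purpose. With a cut slightly above the scale of a Brownian increment, it shows which jumps can be detected at all. With a much higher cut, it shows how hard it is to learn the law of the increments.

After rescaling, the increments form a sparse Gaussian sequence model with an infinitely divisible prior, and we borrow several ideas from that field. The formula for the posterior mean and its link with Fisher information go back to Robbins \cite{Robbins} and Brown \cite{Brown}. The detection level $\sqrt{2\log(1/p)}$ at sparsity $p$ is that of Donoho and Johnstone \cite{DJ}; a threshold of the same size appears in \cite{FLM} for the estimation of the variance. Plugging an estimated density into the posterior mean is the empirical Bayes method of \cite{Zhang,BG,JZ}. The use of exchangeability to pass from increments to trajectories comes from \cite{GCI}.

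\subsection{Notations and definitions}

\paragraph*{Lévy--Itô decomposition}
Throughout, $X_t=\sigma W_t+Y_t$, where $\sigma>0$, $W$ is a standard Brownian motion and $Y$ is an independent real Lévy process without Gaussian part. The drift of $Y$ and its Lévy measure $\nu\neq0$ are arbitrary. For $\eps>0$ set
$$U(\eps):=\int_{|x|\le\eps}x^2\nu(dx),\qquad \lambda_\eps:=\nu(\{|x|>\eps\}).$$
The activity of the small jumps is measured by the two indices
$$\beta:=\inf\Big\{r>0:\int_{|x|\le1}|x|^r\nu(dx)<\infty\Big\},\qquad
\gamma:=\liminf_{\eps\to0}\frac{\log(\eps^{-2}U(\eps))}{\log(1/\eps)}.$$
One has $\gamma\le\beta\le2$, and $\gamma=\beta$ for stable and tempered stable jumps of positive index.

\paragraph*{Compound Poisson approximation}
For each $\eps>0$ there is a constant $b(\eps)$ such that
\begin{equation}\label{eq:dec}
Y_t=tb(\eps)+M_t(\eps)+Z_t(\eps).
\end{equation}
Here $M(\eps)$ is the compensated sum of the jumps of modulus at most $\eps$, with $\V(M_t(\eps))=tU(\eps)$. The remaining jumps form the compound Poisson process $Z(\eps)$, of intensity $\lambda_\eps$ and independent of $M(\eps)$.

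\paragraph*{Observation setting and loss function}
We observe $(X_{i/n})_{i\le n}$, with $n\ge3$, and denote by $\F_n$ the $\sigma$-field generated by these variables. Set $\ell:=\log n$ and
$$y_i:=\sqrt n\,(X_{i/n}-X_{(i-1)/n}),\qquad \xi_i:=\sqrt n\,(W_{i/n}-W_{(i-1)/n}).$$
Adding a drift to $X$ gives an equivalent law on $[0,1]$, so $W_1$ cannot be recovered when the drift is unknown. As in \cite{GCI}, the target is therefore the bridge
$$B_t:=W_t-tW_1,\qquad t\in[0,1],$$
and the loss is the uniform norm $\|\cdot\|$. An \emph{estimator} is a bounded path that depends measurably on the observations and, possibly, on an independent randomization. We write $B^\circ$ for a generic standard Brownian bridge and $\Rightarrow$ for convergence in law in $C[0,1]$. For $a\in\R^n$ with mean $\bar a$, let $\B[a]$ be the polygonal line such that
$$\B[a](k/n)=\frac1{\sqrt n}\sum_{i\le k}(a_i-\bar a),\qquad k=0,\dots,n.$$

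\subsection{Estimation strategy and results}

We proceed in three steps.
\begin{enumerate}
\item We study the oracle $B_n^*:=\E[B\,|\,\F_n]$, which requires the law of $X$. Its accuracy is governed by
$$R_n:=\E\big[\V(W_1|\F_n)\big]=\E\big[\V(\xi_1|y_1)\big].$$
Theorem \ref{thm:oracle} shows that no estimator does better, and Theorem \ref{thm:R} evaluates $R_n$ from $\nu$.
\item The oracle is obtained by summing the values at the $y_i$ of the score $\psi=-q'/q$, where $q$ is the density of $y_1$. We estimate these values from the data (Proposition \ref{prop:score}).
\item We sum the estimated scores and normalize them so that their quadratic variation is one. This gives an estimator $\hat B_n$ that requires no knowledge of $\sigma$, $\nu$ or the drift.
\end{enumerate}
Our main result, Theorem \ref{thm:main}, bounds the distance from $\hat B_n$ to the oracle and shows that $\hat B_n$ is efficient if $\gamma>\beta/(1+\beta)$. Corollaries \ref{cor:all} and \ref{cor:rv} give explicit rates, and Theorem \ref{thm:lower} shows that the threshold $\beta/(1+\beta)$ cannot be lowered. The main proofs are in Section \ref{sec:proofs}, and three auxiliary lemmas are proved in Appendix \ref{app}.

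\section{Preliminary estimators}

\subsection{Statistical properties of $B_n^*$}

Since the pairs $(\xi_i,y_i)$ are i.i.d., $B_n^*=\B[\xi^*]$ with $\xi_i^*:=\E[\xi_i|y_i]$. Set
$$r_n:=\sqrt{R_n+\frac{\log n}{n}}.$$

\begin{theorem}\label{thm:oracle}
Let $(\tilde B_n)$ be any sequence of estimators, which may depend on the law of $X$.
\begin{enumerate}
\item[(i)] We have $\|B_n^*-B\|=O_P(r_n)$. If $c_n\to0$, then $\PP(\|\tilde B_n-B\|\le c_nr_n)\to0$.
\item[(ii)] If $nR_n/\log n\to\infty$, then $R_n^{-1/2}(B_n^*-B)\Rightarrow B^\circ$ and, for all $x>0$,
$$\limsup_{n\to\infty}\PP\big(\|\tilde B_n-B\|\le x\sqrt{R_n}\big)\le\PP(\|B^\circ\|\le x).$$
\end{enumerate}
\end{theorem}

The lower bounds hold for each individual process, with no supremum over a class. The term $\log n/n$ is the cost of interpolating $W$ between the sampling times. Part (ii) justifies the following definition.

\begin{definition}
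Suppose that $nR_n/\log n\to\infty$. A sequence of estimators $(\tilde B_n)$ is \emph{efficient} for $X$ if $R_n^{-1/2}(\tilde B_n-B)\Rightarrow B^\circ$.
\end{definition}

To evaluate $R_n$, introduce
$$p_n:=\frac1{\sigma^2}\int\Big(x^2\wedge\frac{\sigma^2}n\Big)\nu(dx),\qquad
u_n:=\sigma\sqrt{\frac{2\log(1/p_n)}{n}}.$$
By dominated convergence $p_n\to0$, and $np_n$ is bounded away from $0$. Hence, for large $n$,
\begin{equation}\label{eq:un}
\sqrt n\,u_n\to\infty,\qquad u_n=O\big(\sqrt{\ell/n}\big).
\end{equation}

\begin{theorem}\label{thm:R}
For every Lévy measure $\nu\ne0$ and every $\eta\in(0,1)$,
$$(1-o(1))\,\frac{U((1-\eta)u_n)}{\sigma^2}\le R_n\le(1+o(1))\Big(\frac{U((1+\eta)u_n)}{\sigma^2}+\frac{\lambda_{(1+\eta)u_n}}{n}\Big).$$
In particular $R_n\to0$.
\end{theorem}

\paragraph*{Comments}
Jumps smaller than $u_n$ cannot be detected, and their whole variance enters the error. A jump larger than $u_n$ is detected and costs at most one Brownian increment. The lower bound is the delicate part, because an increment may contain infinitely many jumps below $u_n$. We obtain it from the Mecke formula, which isolates the effect of a single jump.

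\subsection{Statistical properties of $\hat\psi_i$}

\subsubsection{Construction of $\hat\psi_i$}

The density $q=q_n$ of $y_1$ is a location mixture of $\mathcal N(0,\sigma^2)$ densities, so it is smooth and positive. The following facts are classical; see \cite{Robbins,Brown} for (a) and \cite{JZ} for (b).

\begin{lemma}\label{lem:score}
Let $\psi:=-q'/q$. Then
\begin{enumerate}
\item[(a)] $\xi_i^*=\sigma\psi(y_i)$ and $R_n=1-\sigma^2\E[\psi(y_1)^2]$;
\item[(b)] $\sigma^2\psi(y)^2\le-2\log\big(\sigma\sqrt{2\pi}\,q(y)\big)$ for all $y\in\R$;
\item[(c)] $\sup_y|q^{(k)}(y)|\le k!\,\sigma^{-k-1}$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

We estimate $q$ and $q'$ with Legendre kernels of growing order (see \cite{Tsybakov}). Let $(L_k)$ be the orthonormal Legendre polynomials on $[-1,1]$, let $m:=\lceil\ell\rceil$ and $h:=1/\ell$, and put
$$K_j(u):=\1_{|u|\le1}\sum_{k=0}^mL_k^{(j)}(0)L_k(u),\qquad j=0,1.$$
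Then $\int K_jP=P^{(j)}(0)$ for every polynomial $P$ of degree at most $m$. Since $|L_k|\le\sqrt{k+1/2}$ on $[-1,1]$ and $|L_k'(0)|\le k\sqrt{k+1/2}$, we also have $|K_j|\le(m+1)^{2+j}$.

\begin{definition}
For $i\le n$ and $j=0,1$, let
$$\hat q_{j,i}:=\frac1{(n-1)h^{1+j}}\sum_{l\ne i}K_j\Big(\frac{y_l-y_i}h\Big).$$
Let $\hat\psi_i$ be the point of $[-\ell,\ell]$ closest to $-\hat q_{1,i}/\hat q_{0,i}$, with $\hat\psi_i:=0$ if $\hat q_{0,i}=0$.
\end{definition}

\subsubsection{Upper bound results}

The difficulty of estimating $\psi$ depends on the length of the set over which the sample spreads. The decomposition \eqref{eq:dec} controls this length through
$$\Lambda_n:=\inf_{n^{-1/2}\le\eps\le1}\big(\eps\sqrt n+\lambda_\eps\big)\ \ge1.$$
If $r>\beta$ or $r=2$, then $\lambda_\eps=O(\eps^{-r})$, and the choice $\eps=n^{-1/(2+2r)}$ gives
\begin{equation}\label{eq:Lambda}
\Lambda_n=O\big(n^{r/(2+2r)}\big).
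\end{equation}

\begin{lemma}\label{lem:cells}
We have $\int_\R(1\wedge nq(y))\,dy=O(\ell\Lambda_n)$.
\end{lemma}

\begin{proposition}\label{prop:score}
We have $\E[(\hat\psi_1-\psi(y_1))^2]=O(\delta_n^2)$, where $\delta_n:=(\log n)^5\sqrt{\Lambda_n/n}$.
\end{proposition}

No moment of $\nu$ is required. By \eqref{eq:Lambda} with $r=2$, $\delta_n$ always tends to $0$.

\section{Statistical properties of $\hat B_n$}

\subsection{Main theorem: general result}

By Lemma \ref{lem:score}, $\sigma^2\E[\psi(y_1)^2]$ is close to $1$. This suggests the estimators
$$\hat\sigma_n:=\Big(\frac1n\sum_{i=1}^n\hat\psi_i^{\,2}\Big)^{-1/2},\qquad \hat B_n:=\hat\sigma_n\,\B[\hat\psi],$$
both set to $0$ if all the $\hat\psi_i$ vanish.

\begin{theorem}\label{thm:main}
For every Lévy process with $\sigma>0$ and $\nu\ne0$,
$$\|\hat B_n-B_n^*\|+|\hat\sigma_n-\sigma|=O_P(R_n+\delta_n).$$
If $\gamma>\beta/(1+\beta)$, then $nR_n/\log n\to\infty$ and $\hat B_n$ is efficient for $X$.
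\end{theorem}

\paragraph*{Comments on the upper bound}
The error $\hat B_n-B$ has three sources.
\begin{enumerate}
\item \emph{The oracle error} is of order $r_n$ and affects every estimator.
\item \emph{Not knowing $\sigma$} costs $R_n$, which is always negligible compared with $r_n$.
\item \emph{Not knowing $\nu$} costs $\delta_n$. Up to logarithms, $n\delta_n^2$ counts the cells of width $n^{-1/2}$ needed to cover the observed increments.
\end{enumerate}
The condition $\gamma>\beta/(1+\beta)$ holds whenever $\gamma=\beta>0$, and also whenever $\gamma>2/3$. It requires neither a Lévy density nor symmetry.

The jump part is recovered at the same time. Uniformly over the sampling times $t$,
$$X_t-\hat\sigma_n\hat B_n(t)-(Y_t+t\sigma W_1)=\sigma\big(B_t-\hat B_n(t)\big)+O_P(R_n+\delta_n).$$

\subsection{Explicit rates}

The first consequence is that the exponent obtained in \cite{GCI} cannot be improved, by any method and for any single process.

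\begin{cor}\label{cor:all}
If $r>\beta$, then $\|\hat B_n-B\|=O_P(n^{-(2-r)/4})$. If $0\le r<\beta$, no sequence of estimators satisfies this bound, even with knowledge of the law of $X$.
\end{cor}

Under regular variation we obtain the exact rate and constant.

\begin{cor}\label{cor:rv}
Suppose that $U$ is regularly varying at $0$ with index $2-\beta$, where $0<\beta\le2$. Then $\hat B_n$ is efficient and $R_n\sim U(u_n)/\sigma^2$. If $\beta<2$, then
$$R_n\sim\frac1{\sigma^2}\,U\Big(\sigma\sqrt{\frac{(2-\beta)\log n}n}\Big).$$
\end{cor}

\paragraph*{Example: stable-like jumps}
Suppose that $\nu$ has a density $f$ with $|x|^{1+\beta}f(x)\to c_\pm$ as $x\to0\pm$, where $0<\beta<2$ and $c_++c_->0$. This covers stable, tempered stable and normal inverse Gaussian jumps. Then
$$\Big(\frac n{\log n}\Big)^{\frac{2-\beta}4}(\hat B_n-B)\ \Rightarrow\ \Big(\frac{c_++c_-}{\sigma^\beta(2-\beta)^{\beta/2}}\Big)^{1/2}B^\circ.$$
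By Theorem \ref{thm:oracle}, neither the rate nor the constant can be improved.

\subsection{Discussion}

\subsubsection{Discussion on optimality}

The oracle may know the exact size of a jump that occurs only once in the sample. An estimator cannot learn that size, and $\Lambda_n$ bounds the number of such jumps. The next result shows that this obstruction is real.

\begin{theorem}\label{thm:lower}
Let $0<\beta_0\le2$ and $0<\gamma_0<\beta_0/(1+\beta_0)$, and fix $\kappa$ such that
$$\frac{\gamma_0}2<\kappa<\frac{\beta_0}{2+2\beta_0}.$$
For every sequence of estimators $(\tilde B_n)$ there exist a Lévy process with $\sigma=1$, $\gamma\ge\gamma_0$ and $\beta\le\beta_0$, and an infinite set of integers $n$ along which
$$R_n=O\big(n^{\gamma_0/2-1}\log^2n\big)\qquad\text{and}\qquad
\PP\Big(\|\tilde B_n-B\|\le\frac{n^{(\kappa-1)/2}}{\log n}\Big)\to0.$$
\end{theorem}

Consider the class of processes with $\gamma\ge\gamma_0$ and $\beta\le\beta_0$. If $\gamma_0>\beta_0/(1+\beta_0)$, a single estimator is efficient for all its members. If $\gamma_0<\beta_0/(1+\beta_0)$, every estimator loses a power of $n$ against the oracle for some member. Letting $\kappa$ increase to $\beta_0/(2+2\beta_0)$ also shows that the power of $n$ in the bound on $\delta_n$ given by \eqref{eq:Lambda} is optimal.

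\subsubsection{Remaining cases}

We do not decide the boundary case $\gamma_0=\beta_0/(1+\beta_0)$, and we have not optimized the power of $\log n$ in $\delta_n$. When $\beta=0$, Theorem \ref{thm:oracle} still gives the optimal rate, but $\hat B_n$ is only shown to attain it up to a factor $n^{o(1)}$. All the results concern dimension one.

\section{Proofs}\label{sec:proofs}

Constants denoted by $C$ or implicit in $O(\cdot)$ may depend on the law of $X$ but not on $n$, which is taken large enough. We use four standard results.
\begin{itemize}
\item \emph{Anderson's inequality} \cite{Anderson}. If $G$ is a centered continuous Gaussian process on $[0,1]$ and $f$ is a bounded function, then $\PP(\|G-f\|\le x)\le\PP(\|G\|\le x)$.
\item \emph{The invariance principle} \cite{Prokhorov}. For each $n$ let $(\zeta_{n,i})_{i\le n}$ be independent and centered. If $\max_k|\sum_{i\le k}\E\zeta_{n,i}^2-k/n|\to0$ and $\sum_i\E\zeta_{n,i}^4\to0$, then the polygonal line of the partial sums converges in law to a Brownian motion.
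\item \emph{The Mecke formula} \cite[Theorem 4.1]{LP}. If $\Pi$ is a Poisson process of intensity $\mu$, then $\E\sum_{v\in\Pi}H(v,\Pi)=\int\E H(v,\Pi+\delta_v)\,\mu(dv)$ for nonnegative or integrable $H$.
\item \emph{Bernstein's inequality}. If $M$ is a compensated sum of Poisson jumps bounded by $\eps$, with variance $v$, then $\PP(|M|>x)\le2\exp(-x^2/(2v+2\eps x/3))$.
\end{itemize}
We also need the following classical maximal inequality.

\begin{lemma}\label{lem:exch}
If $d=(d_1,\dots,d_n)$ is exchangeable, then $\E\|\B[d]\|^2\le16\,\E[d_1^2]$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:oracle}}

Put $e_i:=\xi_i-\xi_i^*$, so that $\E[e_i^2]=R_n$. Let $D_n$ be the difference between $W$ and its polygonal interpolation on the grid. Then
\begin{equation}\label{eq:err}
B-B_n^*=\B[e]+D_n.
\end{equation}
The process $D_n$ consists of $n$ independent Brownian bridges of duration $1/n$ and is independent of $((\xi_i)_i,Y)$. Since $e^{-2x^2}\le\PP(\|B^\circ\|>x)\le2e^{-2x^2}$,
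\begin{equation}\label{eq:D}
\PP\big(\|D_n\|>\sqrt{\ell/n}\big)\le\frac2n,\qquad
\PP\big(\|D_n\|\le\tfrac12\sqrt{\ell/n}\big)\le(1-n^{-1/2})^n.
\end{equation}
By conditioning on the randomization, we may assume that $\tilde B_n$ is $\F_n$-measurable.

\paragraph*{Proof of (ii)}
The Cauchy--Schwarz and Jensen inequalities give $\E\exp(e_1^2/16)\le\E\exp(\xi_1^2/4)=\sqrt2$. Hence $\E[e_1^4]\le A^2R_n+Ce^{-A^2/32}$ for every $A>0$. Taking $A^2=32\log(1/R_n)$ and using $R_n\ge1/n$, we obtain
$$\E[e_1^4]\le C\ell R_n.$$

Given $\F_n$, the $e_i$ are independent and centered, with variances $v_i:=\V(\xi_i|y_i)$. The $v_i$ are i.i.d., with mean $R_n$ and $\E[v_1^2]\le\E[e_1^4]$. By Doob's inequality, both
$$\frac1{(nR_n)^2}\sum_{i\le n}\E[e_i^4|\F_n]\qquad\text{and}\qquad
\frac1{(nR_n)^2}\max_{k\le n}\Big|\sum_{i\le k}(v_i-R_n)\Big|^2$$
have expectation at most $C\ell/(nR_n)$, which tends to $0$. Every subsequence therefore has a further subsequence along which both tend to $0$ almost surely. Along it, the invariance principle applies to the conditional law of $(e_i/\sqrt{nR_n})_i$.

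Let $\pi_n$ be the Prokhorov distance between the conditional law of $R_n^{-1/2}(B-B_n^*)$ given $\F_n$ and the law of $B^\circ$. The preceding argument, \eqref{eq:err} and \eqref{eq:D} show that $\pi_n\to0$ in probability. This proves the convergence in law. The path $R_n^{-1/2}(\tilde B_n-B_n^*)$ is $\F_n$-measurable, so Anderson's inequality yields
$$\PP\big(\|\tilde B_n-B\|\le x\sqrt{R_n}\,\big|\,\F_n\big)\le G(x+\pi_n)+\pi_n,\qquad G(x):=\PP(\|B^\circ\|\le x).$$
We conclude by taking expectations, since $G$ is continuous.

\paragraph*{Proof of (i)}
The upper bound follows from \eqref{eq:err}, \eqref{eq:D} and Lemma \ref{lem:exch}. For the lower bound, it suffices to consider subsequences along which $nR_n/\ell$ has a limit in $[0,\infty]$. If the limit is infinite, the proof of (ii) applies along the subsequence, and we let $x\to0$. If it is finite, then $c_nr_n\le\frac12\sqrt{\ell/n}$ eventually. Conditioning on $((\xi_i)_i,Y)$ and applying Anderson's inequality to $D_n$, we get
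$$\PP(\|\tilde B_n-B\|\le c_nr_n)\le\PP\big(\|D_n\|\le\tfrac12\sqrt{\ell/n}\big),$$
which tends to $0$ by \eqref{eq:D}.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:R}}

\paragraph*{Preliminary}
Write $p=p_n$, $t=\sqrt{2\log(1/p)}$ and $\xi=\xi_1$. The jumps of $\sqrt n\,Y/\sigma$ on $[0,1/n]$ form a Poisson process whose intensity $\mu$ satisfies $\int(v^2\wedge1)\mu(dv)=p$. For $a\ge1$, the decomposition \eqref{eq:dec} with $\eps=a\sigma/\sqrt n$ reads
$$y_1/\sigma=c+\xi+M+Z.$$
Here $c$ is a constant and $\xi$, $M$, $Z$ are independent. The variable $M$ is the compensated sum of the jumps of modulus at most $a$, and $Z$ is the sum of the others. Set
$$s^2:=\E[M^2]=\frac{U(\eps)}{\sigma^2},\qquad\lambda:=\mu(\{|v|>a\})=\frac{\lambda_\eps}n.$$
Then
\begin{equation}\label{eq:sp}
s^2\le a^2p,\qquad\lambda\le p,\qquad p\le s^2+\lambda.
\end{equation}
Below $a$ is of order $t$, so that $a^kp\to0$ for every $k$. In particular $s\to0$.

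\paragraph*{Lower bound}
Take $a=(1-\eta)t$; we may assume $s>0$. Put $z:=\xi+M$ and $F(z):=\E[M|z]$. Then $\E F(z)=0$ and $\E[F(z)^2]\le s^2$. Revealing $Z$ can only decrease the mean conditional variance, so
$$R_n\ge\E\big[\V(\xi|z)\big]=\E\big[\V(M|z)\big]=s^2-\E[F(z)^2].$$
We must show that $\E[F(z)^2]=o(s^2)$.

Let $\mathcal L_v:=e^{v\xi-v^2/2}$. Shifting the Gaussian variable gives $\E F(z+v)=\E[F(z)(\mathcal L_v-1)]$, whence
\begin{equation}\label{eq:chi}
|\E F(z+v)|\le s\sqrt{e^{v^2}-1}.
\end{equation}
Adding a point $v$ with $|v|\le a$ to the Poisson process replaces $z$ by $z+v$. Apply the Mecke formula to the jumps with $\rho<|v|\le a$ and let $\rho\to0$, which \eqref{eq:chi} allows. We get
$$\E[F(z)^2]=\E[MF(z)]=\int_{|v|\le a}v\,\E F(z+v)\,\mu(dv).$$
Fix $D>0$, let $I:=\{v:1<|v|\le a\}$ and $E_v:=\{\operatorname{sgn}(v)\,\xi\le D\}$. The last integral equals $T_1+T_2+T_3$, where $T_1$ is the contribution of $|v|\le1$ and
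$$T_2:=\int_Iv\,\E[F(z+v)\1_{E_v}]\,\mu(dv),\qquad T_3:=\int_Iv\,\E[F(z+v)\1_{E_v^c}]\,\mu(dv).$$

\emph{Control of $T_1$.} For $|v|\le1$ the right side of \eqref{eq:chi} is at most $2s|v|$. Hence $|T_1|\le2s^3=o(s^2)$.

\emph{Control of $T_2$.} After the Gaussian shift, $E_v$ becomes $\{\operatorname{sgn}(v)\,\xi\le|v|+D\}$. On this event $\mathcal L_v\le e^{a^2/2+aD}$. As $\E\mathcal L_v=1$, the Cauchy--Schwarz inequality gives
$$\big|\E[F(z+v)\1_{E_v}]\big|\le s\,e^{a^2/4+aD/2}\le a\,e^{aD/2}\,p^{(1-(1-\eta)^2)/2}.$$
The right side tends to $0$, because $a\le\sqrt{2\log(1/p)}$. Since $\int_I|v|\mu(dv)\le s^2$, we obtain $T_2=o(s^2)$.

\emph{Control of $T_3$.} Let $N$ be the number of jumps in $I$, a Poisson variable of mean at most $s^2$. The Cauchy--Schwarz inequality and the Mecke formula give
$$|T_3|^2\le\PP(\xi>D)\,s^2\int_I\E[F(z+v)^2]\,\mu(dv)=\PP(\xi>D)\,s^2\,\E[NF(z)^2].$$
Now $\E[(N-1)_+^2]\le\E[N(N-1)]\le s^4$, and $\E[F(z)^4]\le\E[M^4]\le a^2s^2+3s^4\to0$. Therefore
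$$\E[NF(z)^2]\le s^2+\E[(N-1)_+F(z)^2]\le2s^2.$$

Altogether $\limsup_ns^{-2}\E[F(z)^2]\le\sqrt{2\PP(\xi>D)}$. Letting $D\to\infty$ proves the lower bound.

\paragraph*{Upper bound}
Take $a=(1+\eta)t$ and $T=(1+\eta/2)t$. Put $w:=\xi+M+Z$ and $g:=w\1_{|w|\le T}$. Since $g$ is a function of $y_1$, we have $R_n\le\E[(g-\xi)^2]$. Let $N'$ be the number of jumps in $Z$.

On $\{N'=0\}$, the squared error is $M^2$ if $|w|\le T$ and $\xi^2$ otherwise. If $|w|>T$ and $|\xi|\le T/2$, then $\xi^2\le M^2$. If $|w|>T$ and $|\xi|\le T-1$, then $|M|>1$. By independence and \eqref{eq:sp},
\begin{align*}
\E[(g-\xi)^2\1_{N'=0}]&\le s^2+\E[\xi^2\1_{|\xi|>T-1}]+\E[\xi^2\1_{|\xi|>T/2}]\,\PP(|M|>1)\\
&\le(1+o(1))s^2+o(p).
\end{align*}

On $\{N'\ge1\}$ we use $|g-\xi|\le|\xi|+T\1_{|w|\le T}$. We have $\E[\xi^2\1_{N'\ge1}]\le\lambda$. If $N'=1$ and $|w|\le T$, then $|\xi+M|>\eta t/2$. Hence
$$T^2\,\PP(N'\ge1,|w|\le T)\le T^2\lambda\Big(\lambda+\PP\big(|\xi|>\tfrac{\eta t}4\big)+\frac{16s^2}{\eta^2t^2}\Big)=o(\lambda).$$
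Minkowski's inequality gives $\E[(g-\xi)^2\1_{N'\ge1}]\le(1+o(1))\lambda$. Since $p\le s^2+\lambda$, we conclude that $R_n\le(1+o(1))(s^2+\lambda)$, and this tends to $0$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:score}}

We condition on $y_1=y$ and write $\hat q_j$ for $\hat q_{j,1}$.

\paragraph*{The case $q(y)\ge1/n$}
By Lemma \ref{lem:score}(b), $|\psi|\le C\sqrt\ell\le\ell$ on the set $\{q\ge1/n\}$. Thus $\log q$ has slope at most $1/h$ in modulus wherever $q\ge q(y)$, and so $q\le e\,q(y)$ on $[y-h,y+h]$. It follows that
$$\V(\hat q_j\,|\,y_1=y)\le\frac{(m+1)^{4+2j}}{(n-1)h^{2+2j}}\cdot2he\,q(y)\le C\ell^{5+4j}\,\frac{q(y)}n.$$
Taylor's formula at order $m$, the reproducing property of $K_j$ and Lemma \ref{lem:score}(c) give
$$\big|\E[\hat q_j\,|\,y_1=y]-q^{(j)}(y)\big|\le\frac{2(m+1)^3}{\sigma h}\Big(\frac h\sigma\Big)^{m+1}\le\frac1n.$$
The squared bias is therefore at most $q(y)/n$.

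Next we claim that
$$|\hat\psi_1-\psi(y)|\le\frac{2|\hat q_1-q'(y)|+4\ell\,|\hat q_0-q(y)|}{q(y)}.$$
If $|\hat q_0-q(y)|>q(y)/2$, this holds because the left side is at most $2\ell$. Otherwise it follows from the identity
$$-\frac{\hat q_1}{\hat q_0}-\psi(y)=-\frac{(\hat q_1-q'(y))+\psi(y)(\hat q_0-q(y))}{\hat q_0},$$
since projecting on $[-\ell,\ell]$ does not increase the distance to $\psi(y)$. Consequently
$$\E\big[(\hat\psi_1-\psi(y))^2\,\big|\,y_1=y\big]\le\frac{C\ell^9}{nq(y)}.$$

\paragraph*{The case $q(y)<1/n$}
Let $A:=\{q(y_1)<1/n\}$. By Lemma \ref{lem:score}(a) and Jensen's inequality,
$$\sigma^2\E[\psi(y_1)^2\1_A]\le\E[\xi_1^2\1_A]\le\ell^2\PP(A)+O(1/n).$$
As $|\hat\psi_1|\le\ell$, the event $A$ contributes at most $C\ell^2\PP(A)+O(1/n)$.

Integrating against $q$ and adding the two cases, we find
$$\E[(\hat\psi_1-\psi(y_1))^2]\le\frac{C\ell^9}n\Big(1+\int_\R(1\wedge nq(y))\,dy\Big).$$
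Lemma \ref{lem:cells} completes the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

The vector $d_i:=\hat\psi_i-\psi(y_i)$ is exchangeable. Proposition \ref{prop:score} and Lemma \ref{lem:exch} give
$$\|\B[d]\|=O_P(\delta_n),\qquad\Big(\frac1n\sum_id_i^2\Big)^{1/2}=O_P(\delta_n).$$
The variables $\xi_i^*=\sigma\psi(y_i)$ are i.i.d., with second moment $1-R_n$ and fourth moment at most $3$. Hence $\frac1n\sum_i(\xi_i^*)^2=1-R_n+O_P(n^{-1/2})$. Since $n^{-1/2}\le\delta_n$, the triangle inequality in $\R^n$ yields
$$\sigma/\hat\sigma_n=1+O_P(R_n+\delta_n).$$
As $R_n+\delta_n\to0$, the bound on $\hat\sigma_n$ follows. Moreover $\|B_n^*\|=O_P(1)$ by Lemma \ref{lem:exch}, and
$$\hat B_n-B_n^*=\hat\sigma_n\B[d]+\Big(\frac{\hat\sigma_n}\sigma-1\Big)B_n^*.$$
This proves the first assertion.

Suppose now that $\gamma>\beta/(1+\beta)$. By Theorem \ref{thm:R} and \eqref{eq:un},
\begin{equation}\label{eq:Rlow}
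R_n\ge\frac{U(\sigma/\sqrt n)}{2\sigma^2}.
\end{equation}
Thus $nR_n\ge n^{\gamma/2-o(1)}$, whereas $n\delta_n^2\le n^{\beta/(2+2\beta)+o(1)}$ by \eqref{eq:Lambda}. Therefore $nR_n/\ell\to\infty$ and $R_n+\delta_n=o(\sqrt{R_n})$. Theorem \ref{thm:oracle}(ii) then shows that $\hat B_n$ is efficient.\hfill$\Box$

\subsection{Proof of Corollaries \ref{cor:all} and \ref{cor:rv}}

Theorems \ref{thm:oracle} and \ref{thm:main} give $\|\hat B_n-B\|=O_P(r_n+\delta_n)$, which tends to $0$. For the upper bound in Corollary \ref{cor:all} we may thus assume $\beta<r<2$. Choose $r'\in(\beta,r)$. Then $U(\eps)=O(\eps^{2-r'})$ and $\lambda_\eps=O(\eps^{-r'})$. Theorem \ref{thm:R} and \eqref{eq:un} give $R_n=O((\ell/n)^{1-r'/2})$, and \eqref{eq:Lambda} gives $\Lambda_n=O(n^{r'/2})$. The upper bound follows.

If $0\le r<r'<\beta$, then $U(\eps)>\eps^{2-r'}$ for arbitrarily small $\eps$. Otherwise, summing over dyadic shells would give $\beta\le r'$. By \eqref{eq:Rlow} and the monotonicity of $U$, we have $R_n\ge n^{-(1-r'/2)}/C$ for infinitely many $n$. Theorem \ref{thm:oracle}(i) now gives the second assertion of Corollary \ref{cor:all}.

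In Corollary \ref{cor:rv} we have $\gamma=\beta>0$, so $\hat B_n$ is efficient. Summing over dyadic shells and using Potter's bounds gives $\lambda_\eps=O(\eps^{-2}U(\eps))$. Hence $\lambda_{(1+\eta)u_n}/n=O(U(u_n)/(nu_n^2))=o(U(u_n))$. Letting $\eta\to0$ in Theorem \ref{thm:R} yields $R_n\sim U(u_n)/\sigma^2$. Finally, $p_n$ is of the order of $U(\sigma/\sqrt n)=n^{-(2-\beta)/2+o(1)}$. For $\beta<2$ this gives $2\log(1/p_n)\sim(2-\beta)\log n$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:lower}}

\paragraph*{A random Lévy measure}
Note that $\kappa<1/3$. Let $n_1=4$, $n_{k+1}=2^{n_k}$, $\ell_k=\log n_k$ and $J_k=\lfloor n_k^\kappa\rfloor$. Take independent standard Gaussian variables $\theta_{k,j}$ and Poisson processes $N^{k,j}$ of intensity one, for $k\ge1$ and $1\le j\le J_k$. Take also a symmetric pure jump Lévy process $S$ with Lévy density $|x|^{-1-\gamma_0}\1_{|x|\le1}$. All these objects are independent of each other and of $W$. Define
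$$a_{k,j}:=\frac{j\ell_k+\theta_{k,j}}{\sqrt{n_k}},\qquad
X_t:=W_t+S_t+\sum_{k\ge1}\sum_{j\le J_k}\Big(a_{k,j}N_t^{k,j}-t\,\frac{j\ell_k}{\sqrt{n_k}}\Big).$$
We call $k$ the level of the jumps of size $a_{k,j}$.

By the Borel--Cantelli lemma, for almost every $\theta$,
\begin{equation}\label{eq:theta}
\max_{j\le J_k}|\theta_{k,j}|\le\ell_k/4\quad\text{for all large }k.
\end{equation}
For such $\theta$ and large $k$,
$$\sum_j|a_{k,j}|^{\beta_0}\le C\ell_k^{\beta_0}\,n_k^{\kappa(1+\beta_0)-\beta_0/2},$$
which is summable in $k$. Also $\sum_{k,j}|\theta_{k,j}|/\sqrt{n_k}<\infty$. Given $\theta$, the series defining $X_t$ therefore converges in $L^2$, and $X$ is a Lévy process with $\sigma=1$ and $\beta\le\beta_0$. The component $S$ ensures that $\gamma\ge\gamma_0$.

From now on $n=n_k$, $\ell=\ell_k$ and $J=J_k$, with $k$ large.

\paragraph*{Control of $R_n$}
Fix $\theta$ satisfying \eqref{eq:theta}. Let $M$ be $\sqrt n$ times the compensated sum, over $[0,1/n]$, of the jumps of $S$ of modulus at most $n^{-1/2}$ and of all jumps of level larger than $k$. Then
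$$\E[M^2]\le Cn^{\gamma_0/2-1}+C\sum_{k'>k}\ell_{k'}^2\,n_{k'}^{3\kappa-1}=O(n^{\gamma_0/2-1}).$$
Let $E$ be the event that at least one of the following occurs:
\begin{itemize}
\item $[0,1/n]$ contains a jump of $S$ of modulus larger than $n^{-1/2}$;
\item it contains a jump of level smaller than $k$;
\item it contains at least two jumps of level $k$;
\item $|\xi_1|\ge\ell/8$ or $|M|\ge\ell/8$.
\end{itemize}
The first three probabilities are $O(n^{\gamma_0/2-1})$, $O(\ell/n)$ and $O(J^2/n^2)$ respectively. With Chebyshev's inequality for $M$, we get $\PP(E)=O(n^{\gamma_0/2-1})$.

The points of $\mathcal A:=\{0\}\cup\{j\ell+\theta_{k,j}:j\le J\}$ are at mutual distance at least $\ell/2$. There is a constant $c$ such that, outside $E$, $y_1-c=\alpha+\xi_1+M$ for some $\alpha\in\mathcal A$. Define $g:=y_1-c-\alpha'$ if some $\alpha'\in\mathcal A$ satisfies $|y_1-c-\alpha'|<\ell/4$, and $g:=0$ otherwise. Then $g$ is a function of $y_1$, $|g|\le\ell/4$, and $g-\xi_1=M$ outside $E$. Hence
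$$R_n\le\E[(g-\xi_1)^2]\le\E[M^2]+\ell^2\PP(E)+O(1/n)=O(n^{\gamma_0/2-1}\ell^2).$$

\paragraph*{Control of an arbitrary estimator}
We now let $\theta$ be random. Let $\mathcal J$ be the set of $j\le J$ such that $N^{k,j}$ has exactly one jump in $[0,1]$, and such that the sampling interval containing it contains no other jump of level $k$. Denote the index of this interval by $i(j)$.

The number of $j$ for which $N_1^{k,j}=1$ is binomial with parameters $J$ and $e^{-1}>1/3$. The expected number of pairs of jumps of level $k$ that share a sampling interval is $J^2/(2n)=o(J)$. Thus $\PP(|\mathcal J|<J/3)\to0$.

Let $\mathcal G$ be the $\sigma$-field generated by:
\begin{itemize}
\item $S$, all the Poisson processes, and the randomization of the estimator;
\item all the $\theta_{k',j}$ except the $\theta_{k,j}$ with $j\in\mathcal J$;
\item all the $\xi_i$ except the $\xi_{i(j)}$ with $j\in\mathcal J$;
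\item the sums $\xi_{i(j)}+\theta_{k,j}$ for $j\in\mathcal J$.
\end{itemize}
The observations, and hence $\tilde B_n$, are $\mathcal G$-measurable. Given $\mathcal G$, the variables $\xi_{i(j)}$, $j\in\mathcal J$, are independent and Gaussian with variance $1/2$. Since $n$ is even,
$$B_{1/2}=\frac1{2\sqrt n}\Big(\sum_{i\le n/2}\xi_i-\sum_{i>n/2}\xi_i\Big).$$
So $B_{1/2}$ is conditionally Gaussian with variance $|\mathcal J|/(8n)$. Bounding its conditional density, we obtain
$$\PP\big(\|\tilde B_n-B\|\le n^{(\kappa-1)/2}/\ell\big)\le\PP(|\mathcal J|<J/3)+C/\ell\longrightarrow0.$$
The conditional probability of this event given $\theta$ therefore tends to $0$ in $L^1$, and so almost surely along a subsequence of $(n_k)$. Any $\theta$ for which this convergence and \eqref{eq:theta} both hold gives the required process.\hfill$\Box$

\appendix
\section{Additional proofs}\label{app}

\paragraph*{Proof of Lemma \ref{lem:score}}
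Let $\varphi$ be the standard Gaussian density and $Q$ the law of $\sqrt n\,Y_{1/n}$. Then
$$q(y)=\frac1\sigma\int\varphi\Big(\frac{y-v}\sigma\Big)Q(dv).$$
Differentiating gives $\sigma\psi(y)=\E[\xi_1|y_1=y]$, and (a) follows. Bayes' formula gives
$$\E\big[e^{\xi_1^2/2}\,\big|\,y_1=y\big]=\frac1{\sigma\sqrt{2\pi}\,q(y)},$$
so (b) follows from Jensen's inequality. Finally, $|\varphi(z)|\le\sqrt{e/(2\pi)}<1$ on the strip $|\operatorname{Im}z|\le1$. Cauchy's estimate gives $|\varphi^{(k)}|\le k!$ on $\R$, which proves (c).\hfill$\Box$

\paragraph*{Proof of Lemma \ref{lem:cells}}
Let $n^{-1/2}\le\eps\le1$ and use \eqref{eq:dec}. Since $\V(M_{1/n}(\eps))\le\eps^2U(1)$, Bernstein's inequality gives
$$\PP\big(|M_{1/n}(\eps)|>4\ell\eps\big)\le2\exp\Big(-\frac{16\ell^2}{2U(1)+8\ell/3}\Big)\le\frac2n$$
for large $n$, uniformly in $\eps$. Moreover
$$\PP(\sigma|W_{1/n}|>\ell\eps)\le\PP(|\xi_1|>\ell/\sigma)\le\frac1n,\qquad
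\PP(Z_{1/n}(\eps)\ne0)\le\frac{\lambda_\eps}n.$$
Let $H$ be the interval with center $b(\eps)/\sqrt n$ and radius $5\ell\eps\sqrt n$. Then
$$\int_\R(1\wedge nq(y))\,dy\le|H|+n\PP(y_1\notin H)\le10\,\ell\eps\sqrt n+\lambda_\eps+3.$$
It remains to take the infimum over $\eps$.\hfill$\Box$

\paragraph*{Proof of Lemma \ref{lem:exch}}
Condition on the unordered values of $d$, so that their order is uniformly distributed. Put $\Sigma_k:=\sum_{i\le k}(d_i-\bar d)$. Then $(\Sigma_k/(n-k))_{k<n}$ is a martingale, and
$$\E[\Sigma_k^2]=\frac{k(n-k)}{n(n-1)}\sum_i(d_i-\bar d)^2\le\frac12\sum_id_i^2.$$
With $k_0=\lfloor n/2\rfloor$, Doob's inequality gives
$$\E\max_{k\le k_0}\Sigma_k^2\le\frac{4n^2}{(n-k_0)^2}\,\E[\Sigma_{k_0}^2]\le8\sum_id_i^2.$$
Reversing the order gives the same bound for $k\ge n-k_0$. Add the two bounds, divide by $n$ and remove the conditioning.\hfill$\Box$

\end{document}
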